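\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}

\begin{document}

\title[Lengths of extremal rays and the Fano index]
{The ascending chain condition for extremal rays of length at least one}
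\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $\Q$-factorial klt Fano variety of Picard number one, and
$l(X)$ the least anticanonical degree of a curve on $X$. Following a
question of Shokurov, Fujino and Ishitsuka conjectured that in each
dimension these lengths satisfy the ascending chain condition. We prove
this for lengths at least one, in all dimensions, and also for pairs with
coefficients in a DCC set. The main step is that if
$l(X)\ge 1+\varepsilon$, then the ratio of $l(X)$ to the Fano index is
bounded in terms of $\varepsilon$ and $\dim X$, although such varieties do
not form a bounded family.
\end{abstract}

\maketitle

\section{Introduction}

We first fix some terminology. The ground field is $\C$. A {\it rank one
Fano pair} is a log canonical (lc) pair $(X,B)$ such that $X$ is a
$\Q$-factorial projective variety of Picard number one and $-(K_X+B)$ is
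ample. When $B=0$ we speak of a {\it rank one Fano variety}. The
{\it length} of its unique extremal ray is
$$l(X,B):=\min\{-(K_X+B).C \ ;\ C\subseteq X \text{ a curve}\}.$$
The {\it Fano index} $r(X,B)$ is the largest real number $r$ such that
$-(K_X+B)\equiv rH$ for a Cartier divisor $H$. We omit $B$ when it is zero.
A set of real numbers satisfies the ACC (resp.~DCC) if it contains no
infinite strictly increasing (resp.~decreasing) sequence.

\begin{conjecture}\label{Conj}
For each $n$, the lengths $l(X)$ of the $n$-dimensional rank one Fano
varieties satisfy the ACC.
\end{conjecture}

Shokurov raised this question by analogy with minimal log discrepancies and
log canonical thresholds. It was formulated by Fujino and Ishitsuka
\cite[Conjecture 1.3]{FI}, who proved it for toric varieties. Mayanskiy
\cite{Ma} proved it for surfaces and stated the version for pairs with DCC
coefficients. In arbitrary dimension, Fujino, Jovinelly, Lehmann and Riedl
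\cite{FJLR} showed that $l(X,B)>n$ forces $X\cong\PP^n$, which settles the
range of lengths above $n$. For klt varieties we extend this range down
to~$1$.

\begin{theorem}\label{ThA}
For each $n$, the set of lengths $l(X)\ge 1$ of $n$-dimensional klt rank
one Fano varieties satisfies the ACC.
\end{theorem}

The ACC for Fano indices is a theorem of Hacon, McKernan and Xu \cite{HMX}.
The ratio $l(X)/r(X)$ is a positive integer, but it is unbounded already
for surfaces: it equals $a$ for $\PP(a,b,c)$ with $a<b<c$ pairwise coprime.
We show that it is bounded once the length stays above one.

\begin{theorem}\label{ThB}
For each $n$ and $\varepsilon>0$ there is an integer $N$ with the following
property. If $X$ is an $n$-dimensional klt rank one Fano variety with
$l(X)\ge 1+\varepsilon$, then $l(X)/r(X)\le N$. In other words, $X$ contains
a curve of degree at most $N$ with respect to the ample generator of
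$\Pic X$.
\end{theorem}

These varieties are far from bounded. For $a\ge2$ and $b\ge1$, the weighted
projective space $\PP(1^a,k^b)$ has length $b+a/k$, while its volume and the
Cartier index of its canonical divisor tend to infinity with $k$. So each of
$1,\dots,n-1$ is an accumulation point of the set in Theorem \ref{ThA}.

Theorems \ref{ThA} and \ref{ThB} are the case $B=0$ of Theorems \ref{ThA'}
and \ref{ThB'}. We do not prove all of Conjecture \ref{Conj}: lengths less
than one, and varieties which are lc but not klt, are not covered (see
Remark \ref{limit}).

The proof has two parts. First we find a bounded lc centre $Z$ of a boundary
of small degree, and extend a line bundle of bounded degree from $Z$ to a
Weil divisor $H$ on $X$. To do so we degenerate $X$ to a variety with a
rational retraction onto $Z$. The bound on the length keeps the
indeterminacy locus small enough for a Grothendieck--Lefschetz argument.
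Then we bound the Cartier index of $H$ at any point, by joining that point
to $Z$ through boundedly many fibres of extremal contractions.

We rely on Birkar's boundedness theorems \cite{Bi1,Bi2,Bi3} and on the
finite degree formula of Xu and Zhuang \cite{XZ}. Cutting down lc centres is
the method of Angehrn and Siu \cite{AS}. The lifting of line bundles follows
\cite{SGA2}; see also \cite{BdJ,Ko4}. Induction over lc strata by adjunction,
combined with Kawamata's length estimate, is used in \cite{LZ}.

\section{Preliminary results}

Our terminology is that of \cite{KM}. Divisors have rational coefficients,
except for the boundary $B$ in Theorems \ref{ThB'} and \ref{ThA'}.

\begin{setup}\label{facts}
We write $a(P,W,B)$ for the log discrepancy. For an integral $\Q$-Cartier
divisor $H$, we write $\ind_xH$ and $\ind_GH$ for its Cartier index at a
point $x$ and at the generic point of a subvariety $G$. If $x\in G$, then
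$\ind_GH$ divides $\ind_xH$. A {\it general member} of a semi-ample divisor
$M$ is $\frac1kD$, with $k$ large and divisible and $D\in|kM|$ general.
On a $\Q$-factorial variety of Fano type, nef divisors are semi-ample and the
MMP can be run for any divisor \cite{BCHM}. We also use the following facts.

(a) If $(W,B)$ is projective lc of dimension at most $n$, every
$(K_W+B)$-negative extremal ray contains a curve $C$ with
$-(K_W+B).C\le2n$ (\cite{Ka1}, \cite[Theorem 1.1]{Fu}).

(b) For an lc pair $(W,B)$, an intersection of lc centres is a union of lc
centres, and the minimal lc centre through a point is normal there. If
$-(K_W+B)$ is ample, any two lc centres meet, so there is only one minimal
lc centre \cite{Am1,Fu}. When $W$ is $\Q$-factorial klt, an arbitrarily small
perturbation of $B$ makes the minimal centre (at a point, resp.~globally)
the centre of the only lc place. This is {\it tie-breaking}
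\cite[\S8.7]{Ko2}.

(c) Let $x\in W$ be a klt germ of dimension at least two, with $(W,B)$ lc.
There is a blowup $\sigma:W'\to W$, isomorphic away from $x$, such that
$S=\sigma^{-1}(x)$ is a prime divisor, $-S$ is $\sigma$-ample, $(W',S)$ is plt,
$(W',S+B')$ is lc and $-(K_{W'}+S+B')$ is $\sigma$-nef. Here $B'$ is the strict
transform. To get it, enlarge $B$ until $x$ is an lc centre and apply
tie-breaking as in \cite[Lemma 1]{Xu1}.

(d) For fixed $n$ and $\delta>0$, the projective varieties $W$ of dimension at
most $n$ which carry a $\delta$-lc pair $(W,B)$ with $-(K_W+B)$ ample form a
bounded family \cite[Theorem 1.1]{Bi2}.
\end{setup}

\begin{lemma}\label{nef}
Let $(W,B)$ be a projective lc pair of dimension at most $n$, with $W$ of
Fano type. Suppose that $-(K_W+B)\equiv cL$, where $0<c\le1$ and $L$ is ample
with $L.C\ge1$ for every curve $C$. Let $P$ be a prime divisor over $W$ with
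$a:=a(P,W,B)\le\frac12$. Let $\pi:W'\to W$ be a $\Q$-factorial model which
contains $P$, has no other exceptional divisor, and on which $-P$ is
$\pi$-nef. Then $\pi^*L-\frac1{4n}P$ is semi-ample.
\end{lemma}

\begin{proof}
Such a model exists by \cite{BCHM} and is of Fano type. Write
$K_{W'}+B'+(1-a)P=\pi^*(K_W+B)$. Then $(W',B')$ is lc and $K_{W'}+B'$ is
$\pi$-nef. By \ref{facts}(a), the divisor
$K_{W'}+B'+2n\pi^*L\equiv(2n-c)\pi^*L-(1-a)P$ is nef. The lemma follows.
\end{proof}

\begin{lemma}\label{volume}
Let $G$ be a normal projective variety of dimension $d$, and let
$\Theta\ge0$ be such that $M:=-(K_G+\Theta)$ is ample. Suppose that
$M.C\ge\frac14$ for every curve $C$ through a general point. Then $M^d\ge v$
for some $v>0$ depending only on $d$.
\end{lemma}

\begin{proof}
Let $\pi:G'\to G$ be a log resolution on which $M':=\pi^*M$ has simple normal
crossing support. The divisor $K_{G'}+8dM'$ is pseudo-effective. Otherwise
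its MMP would end with a Mori fibre space, whose fibres are covered by curves
of anticanonical degree at most $2d$. By the negativity lemma, their
transforms on $G$ would have $M$-degree less than $\frac14$.

Put $s=8d+1$, $F=\frac12\{-2sM'\}$ and $P=K_{G'}+F+sM'$. Then $P$ is big and
$2P$ is integral. Moreover $P\sim_\Q K_{G'}+B'$ for a $\frac12$-lc pair
$(G',B')$. Its minimal model $G''$ is $\frac12$-lc, the transform $2P''$ is
nef, big and integral, and $2P''-K_{G''}$ is pseudo-effective. Under these
conditions, \cite[Theorem 1.1]{Bi3} says that $|2mP''|$ is birational for
some $m$ depending only on $d$. Hence $\vol(P)\ge(2m)^{-d}$.

On the other hand $\pi_*F=\frac12\{2s\Theta\}\le s\Theta$, so
$\pi_*P\le-(s-1)K_G$. Since $K_G+sM$ is $\Q$-linearly equivalent to an
effective divisor, $\vol(P)\le s^{2d}M^d$.
\end{proof}

\begin{setup}\label{centre}
Let $Y$ be an $n$-dimensional $\Q$-factorial variety of Fano type,
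$g:Y\to T$ a contraction with $\rho(Y/T)=1$, and $A$ a $g$-ample divisor. Let
$x\in Y$ be a closed point and $\Delta\ge0$. We say that $\Delta$ {\it has
centre $G$ at $x$} in either of two cases: $(Y,\Delta)$ is klt near $x$ and
$G=Y$; or near $x$ it is lc with exactly one lc place, whose centre is
$G\ni x$.

Suppose that $G$ lies in a fibre of $g$, and let $\alpha>0$ be rational. We
call $G$ {\it $\alpha$-minimal at $x$} if, for every effective $D\equiv_TA$
not containing $G$, the pair $(Y,\Delta+\alpha D)$ has no non-klt centre
through $x$ other than $G$. If this fails, add $D$ up to its lc threshold at
$x$ and apply \ref{facts}(b). This gives $\Delta'$ with centre
$G'\subsetneq G$ at $x$, and $\Delta'-\Delta\equiv_T\lambda A$ with
$\lambda\le2\alpha$. We call this operation {\it cutting}.
\end{setup}

\begin{lemma}\label{cut}
In \ref{centre}, suppose that $d:=\dim G>0$, that
$-(K_Y+\Delta)\equiv_TcA$ with $c>\frac14$, and that $A.C\ge1$ for every curve
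$C\subseteq G$ through a general point. Then we have:
\begin{itemize}
\item[(1)] On the normalization $G^\nu$ there is $\Theta\ge0$ with
$K_{G^\nu}+\Theta\sim_\Q-\frac14A|_{G^\nu}$ and $(G^\nu,\Theta)$ klt at $x$. If
$G$ is $\alpha$-minimal at $x$, then $(G^\nu,\Theta+\frac\alpha2D|_{G^\nu})$ is
klt at $x$ for all $D$ as in \ref{centre}. If $\Delta$ has centre $G$ at every
point of $G$, one $\Theta$ serves for all points.
\item[(2)] Through a general point of $G$ there is a curve $C\subseteq G$
with $A.C\le8n$.
\item[(3)] If $G$ is $\alpha$-minimal at $x$, then $\ind_xH/\ind_GH$ is bounded
in terms of $n$ and $\alpha$, for every integral divisor $H$ on $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We use subadjunction (\cite{Ka2,Am2}, \cite[Theorem 8.6.1]{Ko2}). Let $F$
be the lc place on a log resolution, and $(F,\Delta_F)$ the sub-pair given by
adjunction. (If $G=Y$, take $(F,\Delta_F)=(Y,\Delta)$.) On a suitable
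resolution $G'$ of $G^\nu$, the pullback of $K_Y+\Delta$ is $\Q$-linearly
equivalent to $K_{G'}+B'+J$. Here $J$ is nef and $B'$ is the discriminant of
$(F,\Delta_F)$. The push-forward of $B'$ to $G^\nu$ is effective, and the
discriminant on any higher model is the crepant pullback of $B'$.

Thus $(G',B')$ is sub-klt over $x$. Under $\alpha$-minimality so is
$(F,\Delta_F+\alpha D|_F)$, hence also $(G',B'+\alpha D|_{G'})$. As
$J+(c-\frac14)A|_{G'}$ is nef and big, it is $\Q$-linearly equivalent to some
$J'\ge0$ such that $(G',B'+2J')$ is sub-klt wherever $(G',B')$ is. Let
$\Theta$ be the push-forward of $B'+J'$. Averaging $B'+2J'$ and
$B'+\alpha D|_{G'}$ gives (1).

(2) By (1), $-K_{G^\nu}.A^{d-1}\ge\frac14A^d.G$. Now apply bend-and-break
\cite[Theorem 5]{MM}.

(3) We first bound the local volume from below, as in \cite{Liu}. Let $w$ be
a valuation of $\C(G)$ centred at $x$, with finite log discrepancy $a(w)$ for
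$(G^\nu,\Theta)$. Counting sections of multiples of $A|_G$ gives divisors $D$
as in \ref{centre} with $w(D|_G)$ at least any prescribed number below
$(A^d.G/\vol(w))^{1/d}$. By (1), $a(w)\ge\frac\alpha2w(D|_G)$. Hence
$$\nvol(x,G^\nu,\Theta)=\inf_w a(w)^d\vol(w)\ge(\alpha/2)^dA^d.G .$$
The right hand side is bounded below by Lemma \ref{volume}.

Let $\tilde Y\to Y$ be the index one cover of $H$ near $x$, and $\tilde x$
the only point over $x$. The lc centres upstairs are the components of the
inverse image $\tilde G$ of $G$, and all contain $\tilde x$. By
\ref{facts}(b), $\tilde G$ is irreducible and normal. So $\tilde G\to G$ is
Galois of degree $e=\ind_xH/\ind_GH$. The lc places upstairs lie over $F$ and
are disjoint, so there is only one, by the connectedness lemma
\cite[Theorem 5.48]{KM}. Thus the discriminant on $\tilde G$ is defined and
effective. From its definition by lc thresholds, it is the crepant pullback
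of the discriminant on $G$. So the crepant pullback $\tilde\Theta$ of $\Theta$
is effective.

Local volumes are multiplied by the degree under finite crepant Galois covers
of klt singularities \cite[Theorem 1.3]{XZ}, and are at most $d^d$ in
dimension $d$ \cite[Appendix A]{LX}. Therefore
$e\cdot\nvol(x,G^\nu,\Theta)=\nvol(\tilde x,\tilde G,\tilde\Theta)\le d^d$, which
bounds $e$.
\end{proof}

\section{Main results for pairs}\label{statement}

In the next two theorems only the underlying variety needs to be klt.

\begin{theorem}\label{ThB'}
Fix $n$ and $\varepsilon>0$. There is an integer $N$ such that
$l(X,B)/r(X,B)$ lies in $\{1,\dots,N\}$ for every $n$-dimensional rank one
Fano pair $(X,B)$ with $X$ klt and $l(X)\ge1+\varepsilon$.
\end{theorem}

\begin{theorem}\label{ThA'}
Fix $n$ and a DCC set $I\subseteq[0,1]$. Consider the $n$-dimensional rank
one Fano pairs $(X,B)$ with $X$ klt and the coefficients of $B$ in $I$. For
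every $\varepsilon>0$, the set of $l(X,B)$ with $l(X)\ge1+\varepsilon$
satisfies the ACC. In particular, so does the set of all lengths
$l(X,B)\ge1$.
\end{theorem}

Both follow from the two results below. From now on, $X$ is an
$n$-dimensional klt rank one Fano variety and $L:=-K_X$. A {\it special
boundary of degree $\lambda$} is an effective $\Delta\sim_\Q\lambda L$ with
$\lambda<1$, such that $(X,\Delta)$ is lc with exactly one lc place. The centre
of that place is called the {\it centre} of $\Delta$.

\begin{theorem}\label{ThC}
Suppose that $l(X)\ge1+\varepsilon$. Then there is an integral divisor
$H\equiv hL$, with $h>0$ bounded above in terms of $n$ and $\varepsilon$,
which is either Cartier, or Cartier along the centre of a special boundary of
degree at most $\frac14$.
\end{theorem}

\begin{theorem}\label{ThD}
Suppose that $l(X)\ge1$. Let $H\equiv hL$ be an integral divisor with
$0<h\le h_0$, which is Cartier along the centre of a special boundary of
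degree at most $\frac14$. Then the Cartier index of $H$ on $X$ is bounded in
terms of $n$ and $h_0$.
\end{theorem}

\section{Proofs of the results in Section \ref{statement}}

Let $\varphi:W\dashrightarrow Z$ be a rational map from a normal variety to a
projective variety. For a $\Q$-line bundle $H$ on $Z$, let $H_W$ be the Weil
divisor class obtained by pulling $H$ back to the domain of $\varphi$. If $M$
is ample and $M_W$ occurs in a boundary, we mean the transform of a general
member, chosen anew after each birational modification. The following lemma
is proved in the appendix.

\begin{lemma}\label{local}
Let $0<\delta<1$, and let $M$ be ample on $Z$ with $M.C\ge1+\delta$ for every
curve $C$. Let $x\in W$ be a klt germ and $\varphi:W\dashrightarrow Z$ a map
undefined at $x$. Suppose that $M_W$ is $\Q$-Cartier, $B\ge0$, and
$(W,B+M_W)$ is lc.
\begin{itemize}
\item[(1)] If $\dim W=2$, every component of $B$ through $x$ has coefficient
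at most $1-\delta$.
\item[(2)] If $\dim W=2$, there is an integer $N_0>0$ depending only on
$\delta$ such that, for every line bundle $H$ on $Z$, the class $N_0H_W$ is an
integer multiple of $K_W$ near $x$.
\item[(3)] Let $\dim W=3$, and let $H_1,\dots,H_\rho$ be ample line bundles on
$Z$ with all $NM-H_i$ nef. Then the space of $(a_i)\in\Q^\rho$ for which
$\sum a_iH_{i,W}$ is $\Q$-Cartier at $x$ is defined by linear equations whose
coefficients are integers bounded in terms of $\delta$ and $N$.
\end{itemize}
\end{lemma}

\begin{setup}\label{PfC}
{\it Proof of Theorem \ref{ThC}.}
We may take $\varepsilon\le1$ rational. ``Bounded'' refers to $n$ and
$\varepsilon$. Put
$$\eta=\varepsilon/4,\qquad \alpha=\eta/2n,\qquad \delta=\varepsilon/2,\qquad
M=(1-\eta)L .$$
Then $M.C\ge1+\delta$ for every curve $C$ on $X$.

\medskip
{\it Step 1. A bounded centre.}
We use \ref{centre} with $Y=X$, $T$ a point and $A=L$, starting from
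$\Delta=0$ and $Z=X$. If $Z$ is not $\alpha$-minimal at one of its points,
add the corresponding $D$ up to its {\it global} lc threshold. The new pair is
lc with ample anti-log-canonical divisor, and it has an lc centre inside $D$.
By \ref{facts}(b) we obtain a special boundary whose centre is a proper
subvariety of $Z$. The degree grows by at most $2\alpha$. After at most $n$
steps, $Z$ is $\alpha$-minimal at all its points, and either $Z=X$ or $Z$ is
the centre of a special boundary $\Delta$ of degree at most $\eta$.

\begin{claim}\label{basis}
If $\dim Z>0$, then $N^1(Z)_\Q$ has a basis $H_1,\dots,H_\rho$ of very ample
line bundles with all $NL|_Z-H_i$ nef, where $\rho$ and $N$ are bounded.
\end{claim}

Write $L$ for $L|_Z$ and $d=\dim Z$. By Lemma \ref{cut}(1),
$K_Z+\Theta\sim_\Q-\frac14L$, and $(Z,\Theta+\frac\alpha2D)$ is klt for every
effective $D\sim_\Q L$. By Lemma \ref{nef}, $(Z,\Theta)$ is therefore
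$\frac{\alpha}{8n}$-lc. So $Z$ lies in a bounded family by \ref{facts}(d).

Since $H^1(\OO_Z)=H^2(\OO_Z)=0$, we have $\Pic Z=H^2(Z,\Z)$. After
stratifying the family and making finite base changes, $N^1(Z)_\Q$ is thus
spanned by line bundles on the total space. This gives a very ample basis
$H_1,\dots,H_\rho$ for which $\rho$ and the degree of $A_Z:=\sum H_i$ are
bounded. Then $L.A_Z^{d-1}\le-4K_Z.A_Z^{d-1}$ is bounded, and so is
$L^{d-1}.A_Z$ by the Hodge index inequalities. By Lemma \ref{volume}, $L^d$ is
bounded below. Siu's criterion \cite[Theorem 2.2.15]{La} now gives an
effective $D\sim_\Q N_1L-A_Z$ with $N_1$ bounded. The pair
$(Z,\Theta+\frac{\alpha}{2N_1}D)$ is klt, so
$K_Z+\Theta+\frac{\alpha}{2N_1}D+2nL$ is nef by \ref{facts}(a). This proves
Claim \ref{basis}.

If $Z=X$, take $H=H_1$. So assume that $Z\ne X$, and let $E$ be the lc place
of $(X,\Delta)$.

\medskip
{\it Step 2. The degeneration.}
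For sufficiently divisible $m$, let $F^jR_m\subseteq R_m:=H^0(X,mL)$ be the
space of sections with $\ord_E\ge j$. Put
$$\SX:=\operatorname{Proj}\bigoplus_{m}\bigoplus_{j\in\Z}t^{-j}F^jR_m
\longrightarrow\A^1_t .$$
As $E$ is the only lc place of a boundary of degree less than one, $\SX$ is a
special test configuration \cite[Theorem 4.12]{Xu2}. That is, it is projective
over $\A^1$ and $\Q$-Gorenstein, it is the product of $X$ and $\A^1\setminus0$
away from $t=0$, and its central fibre $X_0$ is a klt Fano variety. In
particular $\SX$ is klt.

The sections in the spaces $R_m=F^0R_m$ define the projection
$p:\SX\dashrightarrow X$. The ideal generated by the terms with $j\ge1$
defines a closed invariant subvariety $Z\times\A^1\subseteq\SX$, along which
$p$ is defined. So $p$ restricts to a map $p_0:X_0\dashrightarrow Z$, which is
defined along $Z=Z\times0$ and is the identity there.

Complete $\Delta+M$ by a general member to an lc boundary $B\sim_\Q L$. Then
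$E$ is an lc place of $(X,B)$, so $X_0$ is an lc place of
$(X\times\A^1,B\times\A^1+X\times0)$. This pair is therefore crepant to
$(\SX,X_0+\overline B)$, where $\overline B$ is the closure of
$B\times(\A^1\setminus0)$. Hence $(\SX,X_0+M_\SX)$ is lc.

Apply Lemma \ref{local}(1) to general surface sections of $\SX$. It shows
that the indeterminacy locus of $p$ has codimension at least two in $X_0$. So
$M_\SX|_{X_0}$ is the transform $M_{X_0}$ of $M|_Z$ under $p_0$. Consequently
$$M_{X_0}\sim_\Q-(1-\eta)K_{X_0},\qquad (X_0,M_{X_0})\text{ is lc}.$$
In particular $\dim Z>0$, and Claim \ref{basis} applies.

\medskip
{\it Step 3. The choice of a line bundle on $Z$.}
A klt variety is $\Q$-factorial in codimension two. So there are only finitely
many points of codimension three on $X_0$ at which some $H_{i,X_0}$ is not
$\Q$-Cartier. Apply Lemma \ref{local}(3) to general threefold sections at
these points. The condition that $\sum a_iH_{i,X_0}$ be $\Q$-Cartier in
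codimension three is then a system of linear equations in $\rho$ unknowns with
bounded integer coefficients. It has a nonzero solution, namely the class of
$L|_Z$. By Cramer's rule it has a nonzero bounded integral solution $(a_i)$.

Put $H_Z:=N_0\sum a_iH_i$, with $N_0$ as in Lemma \ref{local}(2), and let
$H_0$ be its transform on $X_0$. Let $U\subseteq U'\subseteq X_0$ be the open
sets where $H_0$ is locally an integer multiple of $K_{X_0}$, resp.~is
$\Q$-Cartier. Then $Z\subseteq U$. By Lemma \ref{local}(2), applied to general
surface sections, and by the choice of $(a_i)$,
$$\operatorname{codim}(X_0\setminus U)\ge3,\qquad
\operatorname{codim}(X_0\setminus U')\ge4 .$$
Now $X_0$ is Cohen--Macaulay and $H^i(X_0,\OO)=0$ for $i>0$. Hence
$$H^1(U,\OO)=0,\qquad H^2(U',\OO)=0 .$$

{\it Step 4. Lifting.}
Let $U_k$ and $U'_k$ be the $k$-th infinitesimal neighbourhoods in $\SX$.
Choose $m>0$ such that $mH_0$ is Cartier on $U'$; no bound on $m$ is needed.
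As $H^2(U',\OO)=0$, the line bundle $\OO(mH_0)$ extends to every $U'_k$.

Consider the canonical covering stack
$\mathfrak X=[\operatorname{Spec}_\SX\bigoplus_{j\in\Z}\OO(jK_\SX)/\mathbb G_m]$.
The sheaves $\OO(jK_\SX)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}, so its
central fibre is the canonical covering stack of $X_0$. Let $\mathfrak U_k$ be
the part over $U_k$. By the definition of $U$, the class $H_0$ gives a line
bundle $\mathcal H_0$ on $\mathfrak U_0$.

Suppose that it has been extended to $\mathcal H_k$ on $\mathfrak U_k$. The
obstruction to the next extension is an element $o$ of
$H^2(\mathfrak U_0,\OO)=H^2(U,\OO)$, and $mo$ is the obstruction for
$\mathcal H_k^{\otimes m}$. Extensions are unique, since $H^1(U,\OO)=0$. So
$\mathcal H_k^{\otimes m}$ comes from $U'_{k+1}$. Thus $mo=0$, and $o=0$.

Pushing the $\mathcal H_k$ forward, we get a coherent sheaf $\SF$ without
$t$-torsion on the formal neighbourhood of $U$, with
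$\SF/t\SF=\OO_U(H_0)$. It is invertible along $Z$. Let $\iota:U\to X_0$ be the
inclusion. The sheaf $\OO_U(H_0)$ is reflexive and $X_0\setminus U$ has
codimension at least three, so $\iota_*\OO_U(H_0)$ and $R^1\iota_*\OO_U(H_0)$
are coherent \cite[VIII, 2.3]{SGA2}. By \cite[IX, 2.1]{SGA2}, this implies that
$\iota_*\SF$ is coherent on the completion of $\SX$ along $X_0$.
Grothendieck's existence theorem algebraizes it. Taking the reflexive hull, we
obtain a Weil divisor class on $\SX_{\C[[t]]}$ which is Cartier along $Z$ and
restricts to $H_Z$ there.

A resolution of $X$ has irregularity zero, so the class groups of $X$ and
$X_{\C((t))}$ agree. Also $X_0$ is a principal prime divisor. Hence our class
is that of the closure $\overline H$ of $H\times(\A^1\setminus0)$, for some
integral divisor $H$ on $X$. The non-Cartier locus of $\overline H$ is closed,
$\mathbb G_m$-invariant and disjoint from $Z\times0$. So it is disjoint from
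$Z\times\A^1$. Thus $H$ is Cartier along $Z\subseteq X$, and
$H|_Z\equiv H_Z\not\equiv0$.

Write $H\equiv hL$. Then $h\ne0$, and $|h|$ is bounded by Claim \ref{basis}.
Changing the sign of $H$ if necessary, we obtain Theorem \ref{ThC}.
\end{setup}

\begin{setup}\label{PfD}
{\it Proof of Theorem \ref{ThD}.}
Now ``bounded'' refers to $n$ and $h_0$. Let $\Delta$ be the special boundary,
$E$ its lc place and $Z$ its centre.

\medskip
{\it Step 1. A boundary with bounded denominators.}
By subadjunction, $Z$ is of Fano type. By effective base point freeness
\cite{Ko1}, after replacing $H$ by a bounded multiple we may assume that
$H|_Z$ is free. After passing to a further multiple, we may assume that
$h\ge1$, with $h$ still bounded. Indeed, if $h<1$ and $\dim Z>0$, Lemma
\ref{cut}(2) gives $h\ge1/8n$, so this further multiple is bounded too. The
case where $Z$ is a point and $h<1$ is treated at the end of the proof.

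Let $\pi:X_E\to X$ extract $E$ (the identity if $E$ lies on $X$).
Kawamata--Viehweg vanishing gives $H^1(X_E,\pi^*H-E)=0$. So sections lift from
$Z$, and $|H|$ is free along $Z$. Let $H'\in|H|$ be general and put
$$b=\lceil2h\rceil,\qquad c=h/b\in[\tfrac13,\tfrac12].$$
Near $Z$, the pair $(X,\Delta+\frac1bH')$ is lc with $E$ as its only lc place.
By the connectedness lemma the same holds on all of $X$. Hence the boundary
$E+\frac1b\pi^*H'$ on the Fano type variety $X_E$ is contained in an lc
boundary with trivial log canonical class.

Its coefficients lie in a fixed finite set. By \cite[Theorem 1.7]{Bi1},
applied after an MMP for its anti-log-canonical divisor, it is contained in
an lc boundary $B^+$ with $N(K_{X_E}+B^+)\sim0$, where $N$ is bounded and
divisible by $b$. Put $V=\pi_*B^+-\frac1bH'$. Then $(X,V)$ is lc, $Z$ is one of
its lc centres, and
$$N(K_X+V)\sim-\tfrac NbH,\qquad -(K_X+V)\sim_\Q cL .$$
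By \ref{facts}(b), the minimal lc centre of $(X,V)$ lies in $Z$.

\begin{claim}\label{gap}
Every positive log discrepancy of $(X,V)$ is at least
$\delta_1:=\min\{\frac1N,\frac1{12n}\}$.
\end{claim}

Suppose that $0<a=a(P,X,V)<\delta_1$. Since $N(K_X+V)$ is Cartier along $Z$,
the centre $Z_P$ of $P$ is disjoint from $Z$. Lemma \ref{nef} gives
$D\sim_\Q L$ with $\ord_PD\ge\frac1{4n}$, general in a system which is free
outside $Z_P$. Its lc threshold $s\ge0$ for $(X,V)$ satisfies $s\le4na<c$. The
lc pair $(X,V+sD)$ has an lc centre in $Z_P$, and also the lc centre $Z$. This
contradicts \ref{facts}(b) and proves the claim.

\medskip
{\it Step 2. Places with bounded vanishing order.}

\begin{claim}\label{order}
Let $S$ be either $X$ or a non-minimal lc centre of $(X,V)$. There are an lc
place $F$ of $(X,V)$ with centre $Z_F\subsetneq S$, and a bounded $T_0$, such
that $\ord_FD\le T_0$ for every effective $D\sim_\Q L$ not containing $S$.
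\end{claim}

Let $(X',V')$ be a $\Q$-factorial dlt model of $(X,V)$. Let $S'$ be minimal
among its strata, including $X'$, which map onto $S$. Adjunction gives a dlt
pair $(S',V_{S'})$ with $K_{S'}+V_{S'}\sim_\Q-cL|_{S'}$. Put
$\Gamma=\lfloor V_{S'}\rfloor$. The minimal strata whose images contain a given
point of $X$ all have the same image \cite[Theorem 4.40]{Ko3}. Since $S$
contains a smaller lc centre, it follows that $\Gamma\ne0$. By the choice of
$S'$, no component of $\Gamma$ dominates $S$.

Every log discrepancy of $(S',V_{S'})$ is one of $(X',V')$, as one sees by
adjunction on a log resolution. So Claim \ref{gap} shows that, on a small
$\Q$-factorialization, the pair $(S',V_{S'}-\frac12\Gamma+cL')$ is
$\delta_1$-lc, where $L'$ is a general member of $L|_{S'}$. Its log canonical
class is $-\frac12\Gamma$, so its MMP ends with a Mori fibre space on which
$\Gamma$ is relatively ample.

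The general fibre is a $\delta_1$-lc Fano variety. By \ref{facts}(d), it has a
covering family of curves $C$ in its smooth locus with bounded anticanonical
degree. Then $L'.C\le T_0$ for a bounded $T_0$, and $\Gamma_1.C\ge1$ for some
component $\Gamma_1$ of $\Gamma$. Hence $D|_{S'}$ has multiplicity at most $T_0$
along $\Gamma_1$. Take for $F$ the divisor obtained by blowing up $X'$ at the
generic point of the stratum $\Gamma_1$. This proves Claim \ref{order}.

\medskip
{\it Step 3. Moving a point into $Z_F$.}
Let $Y_0\to X$ extract $F$ (the identity if $F$ lies on $X$), and let $L_0$ be
the pullback of $L$. Run the $(-F)$-MMP with scaling of $L_0$. We get models
$Y_0\dashrightarrow\cdots\dashrightarrow Y_r$, extremal contractions
$g_j:Y_j\to T_j$ with $g_r$ a fibration, and numbers $t_0\le\dots\le t_r$. Here
$F_j$ is $g_j$-ample, and $L_j-t_jF_j$ is nef and $g_j$-trivial; subscripts
denote transforms. By Lemma \ref{nef}, $t_0\ge\frac1{4n}$.

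Flipped loci and images of contracted divisors lie in the transform of $F$. So
the sets $U_j:=Y_j\setminus F_j$ form a decreasing chain of open subsets of
$X$, with $U_0=X\setminus Z_F$, and $U_{j+1}$ is $U_j$ minus the exceptional
locus of $g_j$. Put $U_{r+1}=\emptyset$. Define
$$\tau(x)=0\ \text{ on } Z_F,\qquad \tau(x)=t_j\ \text{ on } U_j\setminus U_{j+1}.$$
For $x\notin Z_F$, the semi-ampleness of $L_j-t_jF_j$ gives an effective
$D\sim_\Q L$ with $x\notin D$ and $\ord_FD\ge\tau(x)$. So $\tau\le T_0$ on $S$.

\begin{claim}\label{move}
If $\tau(x)>0$, there is a point $x'\in X$ with
$\tau(x')\le(1-\frac1{8n})\tau(x)$ such that $\ind_xH$ divides
$N_2\ind_{x'}H$. Here $N_2$ depends only on $n$.
\end{claim}

Let $x\in U_j\setminus U_{j+1}$. We use \ref{centre} with $g=g_j$ and $A=L_j$.
Let $V_j$ be the transform of $V$, with $F$ omitted if it is a component. Then
$K_{Y_j}+F_j+V_j\sim_\Q-cL_j$. Each step of the MMP is negative for this
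divisor, so $(Y_j,F_j+V_j)$ is lc.

Start with the klt boundary $(1-\kappa)V_j$, for small $\kappa>0$. If $T_j$ is
not a point, add pullbacks of general divisors through $g_j(x)$ up to the lc
threshold at $x$, and apply tie-breaking. Then cut as long as possible, with
$\alpha=1/100n$. We obtain $\Delta_x$ whose centre $G$ at $x$ lies in a fibre
and is $\alpha$-minimal at $x$, with
$$-(K_{Y_j}+F_j+\Delta_x)\equiv_{T_j}c'L_j,\qquad c'>\tfrac14 .$$
The fibre through $x$ has positive dimension, so it meets $F_j$. By the
connectedness lemma, $x$ is not an isolated non-klt point of
$(Y_j,F_j+\Delta_x)$. Thus $\dim G>0$.

By the negativity lemma, every curve on $Y_j$ which meets $U_j$ has
$L_j$-degree at least the $L$-degree of its transform on $X$, hence at least
$1$. As $F_j$ is $g_j$-ample, Lemma \ref{cut} applies to $\Delta_x$. So
$\ind_xH$ divides $N_2\ind_GH$, and there is a curve $C\subseteq G$ meeting
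$U_j$ with $L_j.C\le8n$.

Let $\overline C$ be its transform on $X$, and $x'\in\overline C$ a point where
$\tau$ is least. Then $\ind_GH$ divides $\ind_{x'}H$. We are done if
$\tau(x')=0$. Otherwise $\tau(x')=t_i$, where $i\le j$ is the largest index with
$\overline C\subseteq U_i$. Since $L_i-t_iF_i$ is nef, the negativity lemma gives
$$1\le L.\overline C=(L_i-t_iF_i).\overline C\le(L_j-t_iF_j).C
=\Big(1-\frac{t_i}{t_j}\Big)L_j.C\le8n\Big(1-\frac{t_i}{t_j}\Big).$$
This proves Claim \ref{move}.

\medskip
{\it Step 4. Conclusion.}
The positive values of $\tau$ are at least $\frac1{4n}$, and $\tau\le T_0$ on
$S$. So boundedly many applications of Claim \ref{move} take any $x\in S$ to a
point of $Z_F$. Thus a bound for the index of $H$ along $Z_F$ gives one along
$S$. Since $H$ is Cartier along the minimal lc centre of $(X,V)$, induction on
$\dim S$ bounds the index on $X$.

It remains to treat the case where $Z$ is a point and $h<1$. Put
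$k=\lceil1/h\rceil$. The constructions of $V$, $F$ and $\tau$ can be carried
out with $kH$ in place of $H$, since $1\le kh\le2$. Claim \ref{move} holds for
every integral divisor, in particular for $H$ itself. So the preceding
paragraph again bounds its index. This proves Theorem \ref{ThD}.
\end{setup}

\begin{setup}
{\it Proof of Theorems \ref{ThB'} and \ref{ThA'}.}
Let $H_X$ be the ample generator of $\Pic X$, and $C$ a curve of least degree
on $X$. Since $\rho(X)=1$, we have $l(X,B)/r(X,B)=H_X.C$ for every $B$. If
$l(X)\ge1+\varepsilon$, Theorems \ref{ThC} and \ref{ThD} give an ample Cartier
divisor $H\equiv hL$ with $h$ bounded. By \ref{facts}(a),
$H_X.C\le H.C\le2nh$. This is Theorem \ref{ThB'}.

The Fano indices of the $n$-dimensional lc pairs $(X,B)$ with $-(K_X+B)$ ample
and coefficients in $I$ form an ACC set $R$ \cite[Corollary 1.10]{HMX}. The
lengths in the first assertion of Theorem \ref{ThA'} lie in
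$R\cup2R\cup\dots\cup NR$, which satisfies the ACC. Finally, a strictly
increasing sequence of lengths $l(X_i,B_i)\ge1$ is at least some
$1+\varepsilon$ from its second term on, and $l(X_i)\ge l(X_i,B_i)$. So the
second assertion follows from the first.
\end{setup}

\begin{remark}\label{limit}
When $l(X)\le1$, the map $p$ in \ref{PfC} may be undefined along divisors of
$X_0$. Each of them adds an unknown to the linear system of Step 3, and we
have no bound on their number. The klt assumption gives, among other things,
the Cohen--Macaulay property of $X_0$ and the bounded complement in \ref{PfD}.
\end{remark}

\section{Appendix: Proof of Lemma \ref{local}}

Assume first that $\dim W=2$. Suppose that $B$ has a component $P\ni x$ with
coefficient one. Since $M_W$ passes through $x$, the pair $(W,P)$ is plt. So
$x$ is a cyclic quotient point of some order $e$, the divisor $eP$ is Cartier,
and $\Diff_P(0)=(1-\frac1e)x$. Adjunction gives $(M_W.P)_x\le\frac1e$. On a
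resolution of $\varphi$, some curve over $x$ is not contracted by $\varphi$. It
occurs in the pullback of $eP$, and has $M$-degree at least $1+\delta$. Hence
$(M_W.P)_x\ge\frac{1+\delta}e$, a contradiction.

In general, take $\sigma:W'\to W$ as in \ref{facts}(c) for $B+M_W$, with
exceptional curve $S\cong\PP^1$. By the case just treated, $\varphi$ is a
morphism along $S$. It does not contract $S$, because it is undefined at $x$.
Thus
$$1+\delta\le M_{W'}.S\le2-\deg\Diff_S(B').$$
A component of $B$ with coefficient $b$ contributes at least $b$ to
$\deg\Diff_S(B')$. This proves (1).

The same inequality shows that $W'$ has at most one singular point on $S$, of
order $e\le1/\delta$ (put $e=1$ if there is none). So $e(K_{W'}+S)$ is Cartier,
of degree $-(e+1)$ on $S$. If $k=H_{W'}.S$, then $(e+1)H_{W'}+ke(K_{W'}+S)$ is
Cartier and numerically $\sigma$-trivial. By the base point free theorem it is
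trivial near $S$. Hence $(e+1)H_W\sim-keK_W$, which gives (2).

\medskip
Now let $\dim W=3$, and take $\sigma:W'\to W$ and $S$ as in \ref{facts}(c) for
$M_W$. By (1), applied to surface sections, $\varphi$ is defined on $S$ outside
a finite set.

\begin{claim}\label{QCar}
$H_{W'}$ is $\Q$-Cartier along $S$ for every line bundle $H$ on $Z$.
\end{claim}

Let $W''\to W'$ be a small $\Q$-factorialization, and $C$ a curve contracted to
a point of $S$. Since $S$ is $\Q$-Cartier, $C$ lies in its transform. By (1)
again, $\varphi$ is defined at the generic point of $C$. So $M_{W''}$ does not
contain $C$. But $M_{W''}.C=0$, because $M_{W'}$ is $\Q$-Cartier. Hence
$\varphi$ is defined along $C$ and contracts it, and $H_{W''}.C=0$. The claim
follows from the base point free theorem.

The restriction $H_{W'}|_S$ is the transform $H_S$ under $\varphi|_S$. Put
$\Theta=\Diff_S(0)$ and $D=-(K_S+\Theta)$. Then $(S,\Theta)$ is klt, and $D$ is
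numerically a positive multiple of $-S|_S$. By the base point free theorem,
$$(*)\qquad H_W\text{ is $\Q$-Cartier at }x\iff
H_S\text{ is numerically proportional to }D .$$
Moreover $(S,\Theta+M_S)$ is lc, and $M_S\equiv\mu D$ with $0<\mu\le1$. There are
two cases.

\medskip
Case (I): $(S,\Theta)$ is $\delta$-lc. By \ref{facts}(d), $S$ lies in a bounded
family of surfaces with quotient singularities. So $D^2$ and the Cartier
indices of all integral divisors on $S$ are bounded. The coefficients of
$\Theta$ have the form $1-\frac1e$ with $e\le1/\delta$. The divisors $H_{i,S}$ and
$ND-H_{i,S}$ are nef. Hence the numbers $D^2$, $D.H_{i,S}$ and $H_{i,S}.H_{j,S}$
lie in a finite set depending only on $\delta$ and $N$. By the Hodge index
theorem, the right hand side of $(*)$ for $H=\sum a_iH_i$ amounts to
$$(H_S.H_{j,S})\,D^2=(H_S.D)(H_{j,S}.D)\qquad(1\le j\le\rho).$$
These are the required equations.

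\medskip
Case (II): some divisor $P$ over $S$ has $a(P,S,\Theta)<\delta$. We show that
every $H_S$ is proportional to $M_S$, so that $(*)$ imposes no condition. This
is clear if $\varphi(S)$ is a curve. So assume that $\varphi|_S$ is generically
finite.

Let $S_0\to S$ extract $P$ (the identity if $P$ lies on $S$). Then $S_0$ is of
Fano type. Adding a general member of $(1-\mu)D$ and pulling back, we get an
lc pair $(S_0,B_0+M_{S_0})$ with numerically trivial log canonical class, where
$B_0\ge0$ contains $P$ with coefficient greater than $1-\delta$.

Run the $(-P)$-MMP $S_0\to\dots\to S_k$. Each contracted curve meets $P$, so by
(1) the map $\varphi$ is defined at its image. Hence $H_{S_0}$ is the pullback
of $H_{S_k}$. The MMP ends with a Mori fibre space on which $P$ is relatively
ample. If its base were a curve, a general fibre $f$ would satisfy
$$2=(B_k+M_{S_k}).f>(1-\delta)+(1+\delta),$$
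which is absurd. So $\rho(S_k)=1$, and all the classes $H_S$ are proportional.
This proves (3) and completes the proof of Lemma \ref{local}.

\end{document}
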